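\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Qad}{\mathcal Q}
\newcommand{\Dt}{\mathcal D_T}
\newcommand{\Et}{\mathcal E_T}
\newcommand{\Nt}{\mathcal N_T}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\gr}{\nabla_{x,t}}

\title{A Short Proof of Single-Measurement Stability for a Spatial
Coefficient in a Wave Equation with Principal Memory}
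\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a wave equation in \(\R^3\) whose principal part carries an
exponential memory of unknown, spatially varying strength. Diao and Durdiev
showed that the lateral Cauchy data of one solution, started at rest from a
displacement that is affine near the unknown region, determine this
coefficient with H\"older stability in \(L^2\). We give a short,
self-contained proof of their theorem. It yields Lipschitz stability in
\(H^1\) for the same coefficient class and the same data. The initial energy
of a third time derivative of the difference of two solutions controls the
gradient of the coefficient difference, so the divergence-form source can be
estimated directly. An integration by parts in time reduces the memory
operator to the free wave operator, and one multiplier identity gives the
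Carleman estimate. No cutoff functions, negative-order estimates or frequency
decompositions are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In a viscoelastic medium the stress depends on the earlier strain, so the
equation of motion contains a time convolution of second spatial derivatives.
This paper concerns a scalar model in which the relaxation rate is known and
the strength of the memory, a function of position, is to be found from one
experiment.

Take smooth bounded domains \(D\Subset\Omega\) in \(\R^3\) and numbers
\(\beta,T>0\). The field \(u=u_q\) solves
\begin{equation}\label{eq:memory}
\begin{cases}
 u_{tt}-\Delta u+\displaystyle\int_0^t\beta e^{-\beta(t-\tau)}
 \diver\bigl(q\nabla u(\tau)\bigr)\dd\tau=0
 &\text{in }Q_T=\R^3\times(0,T),\\[1mm]
 u(0)=f,\qquad u_t(0)=0 .
\end{cases}
\end{equation}
The coefficient \(q=q(x)\) vanishes outside \(D\), and the displacement \(f\)
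is the same for every \(q\). One records \(u_q\) and its outward normal
derivative \(\partial_\nu u_q\) on \(\Sigma_T=\partial\Omega\times(0,T)\),
and asks how stably this pair determines \(q\).

\subsection*{Related work}
Diao and Durdiev \cite[Theorem~2.6]{DD} proved uniqueness and H\"older
stability in \(L^2(D)\) when \(f\) is affine near \(\overline D\). We know of
no other proof of their theorem. The equation for the difference of two
solutions has a source that contains \(\nabla r\), where \(r=q_1-q_2\). To
keep \(\nabla r\) out of the estimates, they develop a Carleman inequality for
a first-order acoustic system with divergence-form forcing. It requires Bessel
potentials, commutator bounds, a frequency-dependent Helmholtz decomposition,
and localization in space and time.

Earlier single-measurement results for the spatial factor of a memory kernel
include H\"older stability in two dimensions, for other initial data
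\cite{RY}, and logarithmic stability in three dimensions \cite{dBO}. Carleman
estimates for equations with known second-order memory are proved in
\cite{CLY,LSY}; the second paper also estimates the initial displacement of a
solution that starts at rest. For the related Moore--Gibson--Thompson
equation, a damping coefficient is recovered with Lipschitz stability in
\cite{ALMZ,ALZ}. Those results require a nonzero initial acceleration, which
is not available here.

Our tools are known ones. The framework is that of Bukhgeim and Klibanov
\cite{BK}, with the classical quadratic weight \cite{LRS} and a weighted
energy identity at the initial time as in \cite{IY01}. Recovering a
divergence-form coefficient through a first-order Carleman inequality, and
estimating its gradient along with it, comes from the memory-free problem
\cite{IY03,KY}. Removing the Laplacian from a memory term is MacCamy's trick;
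see \cite{Pa,BP}, where it is also used to construct solutions. Terminal terms
are handled without cutoffs as in \cite{HIY}. From \cite{DD} we take the
setting, the weight, the field \(a\) below with its initial value, and the
transport inequality. Everything needed from these papers is proved here.

\subsection*{Stability result and proof strategy}
Theorem~\ref{thm:main} is a Lipschitz estimate in \(H^1(D)\), and it implies
the theorem of \cite{DD} with every exponent \(\kappa\in(0,1)\). The proof
rests on three observations.

First, \(\nabla r\) need not be avoided. The field
\(a=(\partial_t+\beta)\partial_t^2(u_{q_1}-u_{q_2})\) solves the memory
equation with a source bounded by \(C(|r|+|\nabla r|)\). It starts at rest
from \(-\beta\partial_\omega r\), where \(\omega=\nabla f|_D\). We estimate
its initial \emph{energy}, whereas \cite{DD} estimates its initial \(L^2\)
norm. The weighted energy controls \(\partial_\omega\nabla r\), hence \(r\)
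and \(\nabla r\) with a large factor to spare, and so it absorbs the source.

Second, on fields that start at rest the memory operator equals
\((1-qK)\Box\) plus first-order terms, where \(K\) is the convolution in
\eqref{eq:memory}. The operator \(qK\) is a strict contraction in the weighted
norm. A Carleman estimate for \(\Box\) therefore suffices.

Third, the energy of \(a\) outside \(\Omega\) equals its flux through
\(\partial\Omega\), and this flux is a pairing of two measured traces. No
localization is needed to bring in the data.

Section~\ref{sec:setting} states the result, and Section~\ref{sec:forward}
solves the forward problem. Section~\ref{sec:difference} treats the field
\(a\). The Carleman and transport estimates are proved in
Sections~\ref{sec:carleman} and~\ref{sec:transport} and combined in
Section~\ref{sec:proof}.

\paragraph{Notation.}
Functions are real-valued. We write \(\Box=\partial_t^2-\Delta\),
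\(\gr v=(\nabla v,v_t)\), \(\partial_\omega=\omega\cdot\nabla\),
\(H^m=H^m(\R^3)\) and \(C^jH^m=C^j([0,T];H^m)\). Spatial integrals and norms
are over \(\R^3\) unless a domain is shown. Put
\[
 k(t)=\beta e^{-\beta t},\qquad
 Kv(t)=\int_0^tk(t-\tau)v(\tau)\dd\tau,\qquad
 P_qv=\Box v+K\diver(q\nabla v).
\]
Then \((\partial_t+\beta)Kv=\beta v\), and the equation in \eqref{eq:memory}
reads \(P_qu=0\). Constants \(C\) and thresholds \(s_0\) depend only on
\(D,\Omega,\beta,T\) and the quantities \(M,c_0,f,x_0,c_*,\gamma\) fixed in
Section~\ref{sec:setting}. They never depend on \(q,q_1,q_2\) or on the
Carleman parameter \(s\).

\section{Problem setting and main result}\label{sec:setting}

Given \(M>0\) and \(0<c_0<1\), the admissible coefficients are those of
\cite{DD}:
\begin{equation}\label{eq:Qad}
 \Qad=\bigl\{q\in W^{5,\infty}(\R^3):\ \supp q\Subset D,\ \
 0\le q\le1-c_0,\ \ \norm q_{W^{5,\infty}}\le M\bigr\}.
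\end{equation}
The initial displacement satisfies, for a unit vector \(\omega\) and a real
number \(b_0\),
\begin{equation}\label{eq:affine}
 f\in C_c^\infty(\Omega),\qquad
 f(x)=\omega\cdot x+b_0\quad\text{near }\overline D.
\end{equation}
For integers \(m\ge1\) we use the solution spaces
\[
 X^m=\{v\in C^0H^m\cap C^1H^{m-1}:\ \Box v\in C^0H^{m-1}\},
\]
and set
\(\norm v_{X^m}=\sup_t(\norm{v(t)}_{H^m}+\norm{v_t(t)}_{H^{m-1}})\).
Note that \(X^m\subset C^2H^{m-2}\). By Sobolev embedding,
\(X^4\subset C^2(\R^3\times[0,T])\).

\begin{proposition}\label{prop:forward}
For each \(q\in\Qad\), problem \eqref{eq:memory} has exactly one solution
\(u_q\in X^1\), and \(u_q\in C^4H^3\). The field
\(y_q=(\partial_t+\beta)\partial_t^2u_q\) lies in \(X^4\), satisfies
\(\norm{y_q}_{X^4}\le C\), and solves
\begin{equation}\label{eq:y}
 P_qy_q=0,\qquad y_q(0)=\beta(\Delta f-\partial_\omega q),\qquad
 \partial_ty_q(0)=\Delta^2f .
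\end{equation}
\end{proposition}

The proof is given in Section~\ref{sec:forward}.

\subsection{The single-measurement setting}

Let \(w=u_{q_1}-u_{q_2}\) and \(D_\beta=\partial_t(\partial_t+\beta)\), and
abbreviate \(H^{\pm}=H^{\pm1/2}(\partial\Omega)\). Two discrepancies are used
in \cite{DD}:
\begin{align*}
 \Dt&=\norm{(D_\beta w,\ \partial_\nu D_\beta w)}
      _{W_+^2(0,T;H^+)\times W_+^1(0,T;H^-)},\\
 \Et&=\norm w_{H^4(0,T;H^+)}+\norm{\partial_\nu w}_{H^3(0,T;H^-)}.
\end{align*}
Here \(W_+^m(0,T;X)\) consists of the restrictions to \((0,T)\) of functions
in \(H^m(\R;X)\) that vanish for \(t<0\). It carries the quotient norm, which
dominates the norm of \(H^m(0,T;X)\). Both quantities are finite, because
\(w\in C^4H^3\) and because \(D_\beta w\) and \(\partial_tD_\beta w\) vanish
near \(\partial\Omega\) at \(t=0\). We shall need only
\begin{equation}\label{eq:N}
 \Nt=\norm{\partial_t^2D_\beta w}_{L^2(0,T;H^+)}
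 +\norm{\partial_t\partial_\nu D_\beta w}_{L^2(0,T;H^-)}
 \le C\min\{\Dt,\Et\}.
\end{equation}

\subsection{Carleman geometry and the main theorem}

For \(x_0\in\R^3\) and \(0<\gamma<1\), let
\[
 \psi(x)=|x-x_0|^2,\qquad \phi(x,t)=\psi(x)-\gamma t^2,\qquad
 m_D=\min_{\overline D}\psi,\qquad M_\Omega=\max_{\overline\Omega}\psi .
\]
We assume that, for some \(c_*>0\),
\begin{equation}\label{eq:geometry}
 \partial_\omega\psi\ge c_*\quad\text{in }D,\qquad\qquad
 \gamma T^2>M_\Omega-m_D .
\end{equation}
The first condition gives \(m_D\ge c_*^2/4>0\). Hence we can fix a level
\(\ell\) with
\begin{equation}\label{eq:level}
 \max\{0,\ M_\Omega-\gamma T^2\}<\ell<m_D .
\end{equation}

\begin{theorem}\label{thm:main}
Under \eqref{eq:affine} and \eqref{eq:geometry}, all \(q_1,q_2\in\Qad\)
satisfy
\begin{equation}\label{eq:lipschitz}
 \norm{q_1-q_2}_{H^1(D)}\le C\Nt .
\end{equation}
Consequently, for every \(\kappa\in(0,1)\) and every
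\(\mathcal M_*\ge2M|D|^{1/2}\),
\begin{equation}\label{eq:holder}
 \norm{q_1-q_2}_{L^2(D)}\le C\mathcal M_*^{1-\kappa}\Dt^\kappa,\qquad
 \norm{q_1-q_2}_{L^2(D)}\le C\mathcal M_*^{1-\kappa}\Et^\kappa ,
\end{equation}
and equal measurements force \(q_1=q_2\).
\end{theorem}

\begin{remark}\label{rem:comparison}
Theorem~\ref{thm:main} contains \cite[Theorem~2.6]{DD}. That theorem asserts
uniqueness and \eqref{eq:holder} for one \(\kappa\in(0,1)\) and a particular
\(\mathcal M_*>2M|D|^{1/2}\). It assumes \eqref{eq:affine}, the first
condition in \eqref{eq:geometry}, and
\[
 \gamma(T-2\delta)^2>\max_{\overline{\Omega_2}}\psi-m_D,
\]
where \(0<\delta<T/4\), \(\Omega\Subset\Omega_2\) and
\(x_0\notin\overline{\Omega_2}\). This inequality implies the second condition
in \eqref{eq:geometry}. The solutions considered there are the same as ours;
see Remark~\ref{rem:class}.
\end{remark}

\section{The forward problem}\label{sec:forward}

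We use the standard solution theory of the free wave equation
\cite[Chapter~I]{So}. For \(v_0\in H^m\), \(v_1\in H^{m-1}\) and
\(g\in C^0H^{m-1}\), there is exactly one \(v\in X^m\) with \(\Box v=g\),
\(v(0)=v_0\) and \(v_t(0)=v_1\). It satisfies
\begin{equation}\label{eq:free}
 \norm{v(t)}_{H^m}+\norm{v_t(t)}_{H^{m-1}}
 \le C\Bigl(\norm{v_0}_{H^m}+\norm{v_1}_{H^{m-1}}
 +\int_0^t\norm{g(\tau)}_{H^{m-1}}\dd\tau\Bigr).
\end{equation}
If \(v_0\), \(v_1\) and all \(g(\tau)\) are supported in one compact set, then
\(v(t)\) is supported within distance \(t\) of that set.

To bring \(P_q\) close to \(\Box\), write \(\Delta v=v_{tt}-\Box v\) under the
convolution. Integration by parts gives
\(Kv_{tt}=\beta(v_t-Kv_t)-k\,v_t(0)\). Since
\(K\diver(q\nabla v)=qK\Delta v+\nabla q\cdot K\nabla v\), we obtain, for
\(v\in X^1\) or \(v\in C^2(\R^3\times[0,T])\),
\begin{equation}\label{eq:key}
\begin{aligned}
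 P_qv&=(1-qK)\Box v+R_qv-kq\,v_t(0),\\
 R_qv&:=\beta q(v_t-Kv_t)+\nabla q\cdot K\nabla v .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:solve}
Let \(q\in\Qad\), \(1\le m\le4\), \(v_0\in H^m\), \(v_1\in H^{m-1}\) and
\(F\in C^0H^{m-1}\). There is exactly one \(v\in X^m\) with \(P_qv=F\),
\(v(0)=v_0\) and \(v_t(0)=v_1\). Moreover,
\[
 \norm v_{X^m}\le C\bigl(\norm{v_0}_{H^m}+\norm{v_1}_{H^{m-1}}
 +\norm F_{C^0H^{m-1}}\bigr).
\]
\end{lemma}

\begin{proof}
Let \(v^\circ\) be the free wave with data \((v_0,v_1)\), and let \(Sg\) solve
\(\Box Sg=g\) with zero data. Each \(v\in X^m\) with data \((v_0,v_1)\) equals
\(v^\circ+Sg\) for a unique \(g\in C^0H^{m-1}\). By \eqref{eq:key}, the
equation \(P_qv=F\) is equivalent to
\[
 g-Vg=F+kq\,v_1-R_qv^\circ,\qquad Vg:=qKg-R_qSg .
\]
Multiplication by \(q\) and by \(\nabla q\) is bounded on \(H^{m-1}\),
uniformly in \(q\in\Qad\). Hence \eqref{eq:free} gives
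\(\norm{Vg(t)}_{H^{m-1}}\le C\int_0^t\norm{g(\tau)}_{H^{m-1}}\dd\tau\).
It follows that \(\norm{V^n}\le(CT)^n/n!\) on \(C^0H^{m-1}\), so \(1-V\) is
invertible with a uniformly bounded inverse. The bound for \(v\) now follows
from \eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
Uniqueness is the case \(m=1\) of Lemma~\ref{lem:solve}. For existence we
construct \(y_q\) first. Since \(\partial_\omega q\) is uniformly bounded in
\(H^4\), the case \(m=4\) gives a solution \(y\in X^4\) of \eqref{eq:y} with
\(\norm y_{X^4}\le C\). Define \(u\) by
\[
 \beta u_{tt}=Ky+k\,\Delta f,\qquad u(0)=f,\qquad u_t(0)=0 .
\]
Then \((\partial_t+\beta)u_{tt}=y\) and \(u_{tt}(0)=\Delta f\), and therefore
\(u\in C^3H^4\cap C^4H^3\cap C^5H^2\). Set
\[
 G=(\partial_t+\beta)P_qu
 =y-\Delta(u_t+\beta u)+\beta\diver(q\nabla u)\in C^2H^2 .
\]
By \eqref{eq:affine}, \(\diver(q\nabla f)=\partial_\omega q\) and
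\(q\nabla\Delta f=0\). The first identity and the initial data in
\eqref{eq:y} give \(G(0)=G_t(0)=0\). The second gives
\[
 G_{tt}=\Box y+\diver\bigl(q\nabla(Ky+k\,\Delta f)\bigr)=P_qy=0 .
\]
Thus \(G=0\). As \((P_qu)(0)=u_{tt}(0)-\Delta f=0\), we conclude that
\(P_qu=0\).
\end{proof}

\begin{remark}\label{rem:class}
The solution class of \cite{DD} is
\(L^\infty H^6\cap W^{1,\infty}H^5\cap W^{3,\infty}H^3\cap W^{5,\infty}H^1\).
It is contained in \(X^1\), so a solution in that class coincides with
\(u_q\). Conversely, \(u_q\) belongs to that class, although we shall not use
this. Indeed, \((1-qK)\Delta u=u_{tt}+\nabla q\cdot K\nabla u\), and the
Volterra operator \(1-qK\) is invertible on \(C^1H^j\) for \(0\le j\le4\).
Applying this twice improves \(u\in C^1H^4\) to \(u\in C^1H^6\).
\end{remark}

\section{The difference equation and boundary reduction}
\label{sec:difference}

Fix \(q_1,q_2\in\Qad\) and put
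\[
 r=q_1-q_2,\qquad h=-\beta\partial_\omega r,\qquad
 a=y_{q_1}-y_{q_2}=\partial_tD_\beta w\in X^4 .
\]
Subtracting the two copies of \eqref{eq:y} gives
\begin{equation}\label{eq:a}
 P_{q_1}a=F:=-K\diver(r\nabla y_{q_2}),\qquad a(0)=h,\qquad a_t(0)=0 .
\end{equation}
Since \(H^4\subset W^{2,\infty}\), Proposition~\ref{prop:forward} shows that
\begin{equation}\label{eq:F}
 |F(x,t)|\le C\bigl(|r(x)|+|\nabla r(x)|\bigr).
\end{equation}
Both \(h\) and \(\Box a=F-K\diver(q_1\nabla a)\) vanish outside \(D\). By
finite speed of propagation, \(a\) vanishes for \(x\) outside a ball
\(\mathcal B\) that depends only on \(D\) and \(T\).

\begin{lemma}\label{lem:exterior}
For \(0\le t\le T\),
\[
 \int_{\R^3\setminus\Omega}\bigl(a^2+|\gr a|^2\bigr)(x,t)\dd x\le C\Nt^2 .
\]
\end{lemma}

\begin{proof}
Outside \(\Omega\) we have \(\Box a=0\) and \(a(0)=a_t(0)=0\). The energy
identity and the duality of \(H^+\) and \(H^-\) give
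\[
 \int_{\R^3\setminus\Omega}|\gr a(x,t)|^2\dd x
 =-2\int_0^t\!\!\int_{\partial\Omega}a_t\,\partial_\nu a\dd S\dd\tau
 \le C\Nt^2 .
\]
The bound for \(a\) itself follows from \(a(t)=\int_0^ta_t\dd\tau\).
\end{proof}

\section{Carleman estimate and recovery of the initial energy}
\label{sec:carleman}

In this section \(a\) is any function in \(C^2(\R^3\times[0,T])\) that
vanishes for \(x\notin\mathcal B\) and satisfies \(a_t(0)=0\). Write
\(\norm v_s=\norm{e^{s\phi}v}_{L^2(Q_T)}\) and define the remainder
\begin{equation}\label{eq:L}
 \Ls=e^{2s\ell}\int_{Q_T}a^2\dd x\dd t
 +\int e^{2s\phi(x,T)}\bigl(a^2+|\gr a|^2\bigr)(x,T)\dd x .
\end{equation}

\begin{lemma}\label{lem:carleman}
For \(s\ge\max\{1,1/\ell\}\),
\begin{equation}\label{eq:carleman}
 \norm{e^{s\psi}\nabla a(0)}_{L^2}^2+s\norm{\gr a}_s^2
 \le C\norm{\Box a}_s^2+Cs^3\Ls .
\end{equation}
\end{lemma}

\begin{proof}
After a translation we may take \(x_0=0\).

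\medskip\noindent\emph{Step 1: A multiplier identity.}
Set
\[
 z=e^{s\phi}a,\qquad N=\gamma tz_t+x\cdot\nabla z+z,\qquad
 \rho=2s(1+\gamma)-4s^2(|x|^2-\gamma^2t^2).
\]
From \(e^{s\phi}a_t=z_t+2s\gamma tz\) and
\(e^{s\phi}\nabla a=\nabla z-2sxz\) we find
\begin{equation}\label{eq:conjugate}
 e^{s\phi}\Box a=\Box z+\rho z+4sN .
\end{equation}
For each \(t\), integration by parts in \(x\) gives
\begin{align*}
 \int\Box z\,\gamma tz_t\dd x
 &=\ddt\int\frac{\gamma t}2|\gr z|^2\dd x-\frac\gamma2\int|\gr z|^2\dd x,\\
 \int\Box z\,(x\cdot\nabla z+z)\dd x
 &=\ddt\int z_t(x\cdot\nabla z+z)\dd x+\frac12\int|\gr z|^2\dd x,\\
 \int\rho zN\dd x&=\ddt\int\frac{\gamma t}2\rho z^2\dd x+\int Wz^2\dd x,
\end{align*}
where
\begin{align*}
 W&=-\tfrac12\bigl((1+\gamma)\rho+\gamma t\rho_t+x\cdot\nabla\rho\bigr)\\
 &=2s^2\bigl((3+\gamma)|x|^2-\gamma^2(1+3\gamma)t^2\bigr)-(1+\gamma)^2s .
\end{align*}
The time derivatives add up to \(J'(t)\), with
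\[
 J(t)=\int\Bigl(\frac{\gamma t}2\bigl(|\gr z|^2+\rho z^2\bigr)
 +z_t(x\cdot\nabla z+z)\Bigr)\dd x .
\]
We have \(J(0)=0\) because \(z_t(0)=0\), and \(|J(T)|\le Cs^2\Ls\). Multiply
\eqref{eq:conjugate} by \(N\), integrate over \(Q_T\), and use
\(e^{s\phi}(\Box a)N\le4sN^2+(16s)^{-1}e^{2s\phi}(\Box a)^2\). The terms in
\(N^2\) cancel, leaving
\begin{equation}\label{eq:multiplier}
 \int_{Q_T}\Bigl(\frac{1-\gamma}2|\gr z|^2+Wz^2\Bigr)\dd x\dd t
 \le\frac1{16s}\norm{\Box a}_s^2+Cs^2\Ls .
\end{equation}

\medskip\noindent\emph{Step 2: The sign of \(W\).}
Since \(\gamma(1+3\gamma)\le3+\gamma\), we have
\(W\ge2(3+\gamma)s^2\phi-4s\). Where \(\phi\ge\ell\), this gives
\(W\ge6\ell s^2-4s\ge2\ell s^2\). Where \(\phi<\ell\), we have
\(W\ge-Cs^2\) and \(z^2\le e^{2s\ell}a^2\). So everywhere in \(Q_T\),
\[
 Wz^2\ge2\ell s^2z^2-Cs^2e^{2s\ell}a^2 .
\]
Insert this in \eqref{eq:multiplier} and multiply by \(s\). As
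\(e^{s\phi}|\gr a|\le|\gr z|+Cs|z|\), the result is
\begin{equation}\label{eq:interior}
 s\norm{\gr a}_s^2\le C\norm{\Box a}_s^2+Cs^3\Ls .
\end{equation}

\medskip\noindent\emph{Step 3: The initial energy.}
The function \(E(t)=\int e^{2s\phi}|\gr a|^2\dd x\) satisfies
\[
 E'(t)=\int e^{2s\phi}\bigl(2a_t\Box a-4s\gamma t|\gr a|^2
 -8s\,a_t\,x\cdot\nabla a\bigr)\dd x .
\]
Hence \(E(0)\le E(T)+\norm{\Box a}_s^2+Cs\norm{\gr a}_s^2\). Here
\(E(0)=\norm{e^{s\psi}\nabla a(0)}_{L^2}^2\) and \(E(T)\le\Ls\), so
\eqref{eq:interior} completes the proof.
\end{proof}

The identity \eqref{eq:key} transfers this estimate to the memory operator.

\begin{proposition}\label{prop:carleman}
There is \(s_0\ge1\) such that, for all \(q\in\Qad\) and \(s\ge s_0\),
\begin{equation}\label{eq:memory-carleman}
 \norm{e^{s\psi}\nabla a(0)}_{L^2}^2\le C\norm{P_qa}_s^2+Cs^3\Ls .
\end{equation}
\end{proposition}

\begin{proof}
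The weight \(\phi\) decreases in \(t\), so
\(e^{s\phi}|Kv|\le K(e^{s\phi}|v|)\). Since \(\int_0^Tk\dd t\le1\), Young's
convolution inequality gives \(\norm{Kv}_s\le\norm v_s\). Therefore, by
\eqref{eq:Qad},
\[
 \norm{qK\Box a}_s\le(1-c_0)\norm{\Box a}_s,\qquad
 \norm{R_qa}_s\le C\norm{\gr a}_s .
\]
Now \eqref{eq:key} and \(a_t(0)=0\) yield
\[
 c_0\norm{\Box a}_s\le\norm{P_qa}_s+C\norm{\gr a}_s .
\]
Substitute this in \eqref{eq:carleman}. For large \(s\), the term
\(C\norm{\gr a}_s^2\) is absorbed by the left-hand side.
\end{proof}

\section{The transport estimate}\label{sec:transport}

\begin{lemma}\label{lem:transport}
Let \(r\in C_c^2(D)\) and \(h=-\beta\partial_\omega r\). Then, for \(s\ge1\),
\begin{equation}\label{eq:transport}
 \norm{e^{s\psi}r}_{L^2}+\norm{e^{s\psi}\nabla r}_{L^2}
 \le Cs^{-1}\norm{e^{s\psi}\nabla h}_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
For \(v\in C_c^1(D)\), the integral of \(\partial_\omega(e^{2s\psi}v^2)\)
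vanishes. That is,
\[
 s\int(\partial_\omega\psi)e^{2s\psi}v^2\dd x
 =-\int e^{2s\psi}v\,\partial_\omega v\dd x .
\]
By \eqref{eq:geometry} and the Cauchy--Schwarz inequality,
\(c_*s\norm{e^{s\psi}v}_{L^2}\le\norm{e^{s\psi}\partial_\omega v}_{L^2}\).
Taking \(v=r\) and \(v=\partial_jr\), \(j=1,2,3\), we obtain
\[
 c_*s\norm{e^{s\psi}r}_{L^2}\le\norm{e^{s\psi}\nabla r}_{L^2},\qquad
 \beta c_*s\norm{e^{s\psi}\nabla r}_{L^2}
 \le\norm{e^{s\psi}\nabla h}_{L^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let \(r,h,a,F\) be as in Section~\ref{sec:difference}. Then \(a\) meets the
hypotheses of Section~\ref{sec:carleman}, and \(r\in C_c^2(D)\). From
\eqref{eq:F}, \(\phi\le\psi\) and \eqref{eq:transport} we get
\(\norm F_s\le Cs^{-1}\norm{e^{s\psi}\nabla h}_{L^2}\).
Proposition~\ref{prop:carleman}, applied to \eqref{eq:a}, therefore gives
\[
 \norm{e^{s\psi}\nabla h}_{L^2}^2
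 \le Cs^{-2}\norm{e^{s\psi}\nabla h}_{L^2}^2+Cs^3\Ls .
\]
For large \(s\) the first term on the right is absorbed. Since
\(\psi\ge m_D\) on the support of \(h\),
\begin{equation}\label{eq:absorbed}
 e^{2sm_D}\norm{\nabla h}_{L^2}^2\le Cs^3\Ls .
\end{equation}

It remains to bound \(\Ls\). The case \(s=1\) of \eqref{eq:transport} gives
\begin{equation}\label{eq:r-by-h}
 \norm r_{H^1}\le C\norm{\nabla h}_{L^2},
\end{equation}
and hence also \(\norm h_{H^1}\le C\norm{\nabla h}_{L^2}\). By
Lemma~\ref{lem:solve} with \(m=1\) and by \eqref{eq:F},
\[
 \norm a_{X^1}\le C\bigl(\norm h_{H^1}+\norm r_{H^1}\bigr)
 \le C\norm{\nabla h}_{L^2}.
\]
Split the last integral in \eqref{eq:L} into its parts over \(\Omega\) and
\(\mathcal B\setminus\Omega\). On the first, \(\phi(x,T)<\ell\) by
\eqref{eq:level}. On the second, \(\phi\le C\) and
Lemma~\ref{lem:exterior} applies. Thus
\[
 \Ls\le Ce^{2s\ell}\norm{\nabla h}_{L^2}^2+Ce^{Cs}\Nt^2 ,
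\]
and \eqref{eq:absorbed} becomes
\[
 \norm{\nabla h}_{L^2}^2
 \le Cs^3e^{-2s(m_D-\ell)}\norm{\nabla h}_{L^2}^2+Cs^3e^{Cs}\Nt^2 .
\]
Because \(\ell<m_D\), we can fix one large \(s\), independent of
\(q_1,q_2\), for which \(Cs^3e^{-2s(m_D-\ell)}\le\frac12\). Then
\(\norm{\nabla h}_{L^2}\le C\Nt\), and \eqref{eq:r-by-h} gives
\eqref{eq:lipschitz}.

Finally, \(\norm r_{L^2(D)}\le2M|D|^{1/2}\le\mathcal M_*\), so
\[
 \norm r_{L^2(D)}\le\mathcal M_*^{1-\kappa}\norm r_{L^2(D)}^\kappa
 \le C\mathcal M_*^{1-\kappa}\Nt^\kappa .
\]
Together with \eqref{eq:N}, this proves \eqref{eq:holder}. If the two
measurements agree, then \(\Nt=0\) and \(q_1=q_2\). \qed

\end{document}
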